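\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\Th}{\mathcal T_h}

\title[Fixed Point Iterations for Quasilinear Problems]{The Sharp Convergence Threshold of Fixed Point Iterations for Quasilinear Elliptic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fixed point (Picard) iteration $-\mathrm{div}(\kappa(u^n)\nabla u^{n+1})=f$ is analysed with no smallness condition on the load or on the Lipschitz constant of $\kappa$. For a monotone coefficient with contrast $K=\sup\kappa/\inf\kappa$, the iteration converges for all domains, loads and initial guesses if and only if $K\le2$. For $K<2$ the error is bounded by an explicit multiple of $(K-1)^n$. For $K>2$ there is a smooth load with a periodic orbit. The linearised iteration has spectral radius at most $\pi^{-1}\log K$, and this bound is also sharp. For $K\le2$, global convergence at a mesh-independent rate is deduced for Virtual Element Methods of any order on sufficiently fine meshes.
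\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the simplest solver for quasilinear diffusion problems converges for arbitrary data. The solver freezes the diffusion coefficient at the current iterate and solves the resulting linear problem; it is known as the fixed point, Picard or Ka\v canov iteration. We study it for the differential equation and for the Virtual Element Method (VEM) of Cangiani, Chatzipantelidis, Diwan and Georgoulis~\cite{CCDG}.

When the coefficient depends on the modulus of the gradient, the problem has an energy, and convergence theory is built on its decrease~\cite{HJS,HW}. When the coefficient depends on the solution itself, the operator is in general neither potential nor monotone~\cite{HKM}. Discretisation errors for such problems have been understood since Douglas and Dupont~\cite{DD}, although discrete solutions can fail to be unique on coarse meshes~\cite{AC,PZ}. Much less is known about the iteration. The convergence proofs known to us rely on a contraction property that requires small data, see~\cite{KV} for a recent instance, or a small time step, see the discussion in~\cite{LR}. Failures have long been reported for porous media flow~\cite{PP}, and the experiments in~\cite{KV} show very slow convergence or divergence for large loads. A local convergence criterion for Newton's method is given in~\cite{Buc}.

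An unconditional result is stated in~\cite[Theorem 4.1]{CCDG}: the differences of consecutive VEM iterates tend to zero. However, the functional used in that proof changes from one step to the next, so its decrements do not telescope. Section~\ref{sec:ex} contains a counterexample to the statement.

We show that convergence for all data is governed by the \emph{contrast} $K$, the ratio of the supremum to the infimum of the coefficient.
\begin{itemize}
\item If the coefficient is monotone and $K\le2$, the iteration converges for every domain, load and initial guess. For $K<2$ the error is at most a multiple of $(K-1)^n$ times the initial residual, however steep the coefficient is (Theorem~\ref{thm:global}).
\item For \emph{every} monotone coefficient with $K>2$, some smooth load produces a periodic orbit. The domain can be an interval, or any domain with a cavity (Theorem~\ref{thm:cycle}).
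\item Linear stability of the solution has a different sharp threshold, $K=e^\pi\approx23.14$, and needs no monotonicity (Theorem~\ref{thm:local}).
\item On fine meshes the VEM iteration inherits both global and local convergence, with a rate independent of the mesh (Theorem~\ref{thm:vem}).
\end{itemize}

The convergence proof has three steps: 1.~at each point of the domain, the iterates are extended to functions of an auxiliary variable by the Picard--Lindel\"of iteration for an ordinary differential equation; 2.~the inverses of these functions satisfy a recursion that contains neither the load nor the gradient of the solution; 3.~an average of their Dirichlet energies contracts by the factor $(K-1)^2$. We are not aware of an earlier use of this construction. To obtain periodic orbits we regard the load as a control. Here we borrow two standard devices from control theory~\cite{Jur}: fast switching to realise averaged velocities, and Brouwer's theorem to make a trajectory robust. The linear analysis uses the half-plane argument familiar from complex conductivities~\cite{GP}, and the passage to the VEM is in the spirit of collectively compact approximation~\cite{Ans}.

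Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain and $f\in H^{-1}(\Omega)$. The model problem is
\begin{equation}\label{eq:pde}
-\nabla\cdot(\kappa(u)\nabla u)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
Throughout, $\kappa\in C^1(\R)$, $|\kappa'|\le L$, and $0<\kappa_*:=\inf\kappa<\kappa^*:=\sup\kappa<\infty$. We put
\[
K=\kappa^*/\kappa_*,\qquad q=K-1,\qquad G(s)=\int_0^s\kappa(\varsigma)\,\dd\varsigma .
\]
The Kirchhoff transform $w=G(u)$ solves $-\Delta w=f$, so \eqref{eq:pde} has exactly one solution $u\in H^1_0(\Omega)$. Remark~\ref{rem:ext} covers problems which this transform does not linearise. With $a(z;v,v')=(\kappa(z)\nabla v,\nabla v')$, the iteration is $u^{n+1}=Tu^n$, where $Tz\in H^1_0(\Omega)$ solves
\begin{equation}\label{eq:T}
a(z;Tz,v)=\langle f,v\rangle\qquad\forall v\in H^1_0(\Omega).
\end{equation}
Subtracting the equation for $u$ gives
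\begin{equation}\label{eq:basic}
\kappa_*\|\nabla(Tz-u)\|\le\|(\kappa(z)-\kappa(u))\nabla u\| .
\end{equation}
For $d\le3$ this yields the classical result: the iteration converges if $L\|\nabla u\|_{L^3}/\kappa_*$ is small.

Section~\ref{sec:vem} recalls the VEM. The iteration \eqref{eq:T} is analysed in Section~\ref{sec:an}, and its discrete version in Section~\ref{sec:it}. Examples and conclusions follow in Sections~\ref{sec:ex} and~\ref{sec:conc}.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_E$ for the norm of $L^2(E)$. The space $H^1_0(\Omega)$ carries the norm $\|\nabla\cdot\|$, and $C_p$ is the norm of its embedding into $L^p(\Omega)$ whenever this embedding holds. Finally, $\one=(1,\dots,1)$.

\section{The Virtual Element Method}\label{sec:vem}

In this section and in Section~\ref{sec:it}, $d\in\{2,3\}$, the domain is polygonal or polyhedral, and $f\in L^2(\Omega)$.

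\subsection{The Discrete Spaces}
Let $\{\Th\}$ be a family of polygonal or polyhedral meshes, with element diameters $h_E$ between $h_{\min}$ and $h$. As in~\cite{CCDG}, elements and faces are uniformly star-shaped with respect to balls of comparable diameter, and the edges and faces of $E$ have diameter comparable to $h_E$. Let $V_h\subset H^1_0(\Omega)$ be the conforming virtual element space of order $k\ge1$ from~\cite{Ahmad,Basic}. We denote by $P_\ell$ the $L^2$-projection onto piecewise polynomials of degree $\ell$, and by $\Pi$ the projection $P_{k-1}$ acting on vector fields.

Only the following standard properties are needed~\cite{Ahmad,CMS}:
\begin{itemize}
\item every $v\in H^1_0(\Omega)$ is the $H^1$-limit, as $h\to0$, of functions $v_I\in V_h$;
\item $|E|$ is comparable to $h_E^d$, and $\|p\|_{L^\infty(E)}\le Ch_E^{-d/2}\|p\|_E$ for $p\in\mathbb P_k(E)$.
\end{itemize}
By the second property, the projections $P_\ell$, $\ell\le k$, are uniformly bounded on $L^p(\Omega)$ and converge strongly to the identity for $1\le p<\infty$.

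\subsection{The method and its fixed point iteration}
Define
\begin{equation}\label{eq:ah}
a_h(z;v,v')=(\kappa(P_kz)\Pi\nabla v,\Pi\nabla v')+\sum_{E\in\Th}\kappa(P_0z|_E)\,s^E(v,v').
\end{equation}

\begin{assump}\label{ass:s}
Each $s^E$ is a symmetric positive semidefinite bilinear form on $V_h|_E$. With $C$ independent of $E$ and $h$,
\[
\|\nabla v\|_E^2\le C\big(\|\Pi\nabla v\|_E^2+s^E(v,v)\big),\qquad
s^E(v,v)\le C\inf_{p\in\mathbb P_k(E)}\|\nabla(v-p)\|_E^2 .
\]
\end{assump}

This includes the form implemented in~\cite{CCDG}; see~\cite{CMS}. It also includes Lagrange finite elements on simplices, with $s^E=0$. The forms $a_h(z;\cdot,\cdot)$ are bounded and coercive uniformly in $z$ and $h$. The discrete iteration is $u_h^{n+1}=T_hu_h^n$, where $T_hz\in V_h$ solves
\begin{equation}\label{eq:Th}
a_h(z;T_hz,v)=(P_{k-1}f,v)\qquad\forall v\in V_h.
\end{equation}
A \emph{discrete solution} $u_h$ is a fixed point of $T_h$. One exists by Brouwer's theorem, because $T_h$ is continuous and $\|\nabla T_hz\|\le C\|f\|$ for all $z$.

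\section{Convergence Analysis}\label{sec:an}

Dividing $\kappa$ and $f$ by $\kappa^*$ does not change the iterates. Replacing $\kappa(s)$, $f$ and $u^0$ by $\kappa(-s)$, $-f$ and $-u^0$ only changes their sign. In the proofs for monotone $\kappa$ we therefore assume that
\begin{equation}\label{eq:norm}
\phi:=1/\kappa\ \text{ is nondecreasing},\qquad \phi(-\infty)=1,\qquad\phi(+\infty)=K.
\end{equation}

\subsection{Global convergence}

\begin{theorem}\label{thm:global}
Let $\kappa$ be monotone and $u^0\in H^1_0(\Omega)$. Let $R_0=\|\nabla(G(u^0)-G(u))\|$, which is the $H^{-1}$-norm of the residual of $u^0$ in \eqref{eq:pde}. Then, for $n\ge1$,
\begin{align}
\|\kappa(u^{n-1})\nabla u^n-\kappa(u)\nabla u\|&\le(K+1)(K-1)^nR_0,\label{eq:flux}\\
\kappa^*\|u^n-u\|_{L^p}&\le C_p(K+1)(K-1)^nR_0.\label{eq:Lp}
\end{align}
If $K\le2$, then $u^n\to u$ in $H^1_0(\Omega)$.
\end{theorem}

\begin{proof}
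Assume \eqref{eq:norm}, and put $w=G(u)$ and $\tau^n=\kappa(u^{n-1})\nabla u^n-\nabla w$. Then
\begin{equation}\label{eq:orth}
(\tau^n,\nabla v)=0\qquad\forall v\in H^1_0(\Omega),\ n\ge1.
\end{equation}
At each point of $\Omega$ define functions of $t\in\R$ by
\[
U_0(t)=G^{-1}\big(G(u^0)+t-w\big),\qquad U_n(t)=u^n+\int_w^t\phi(U_{n-1}(t'))\,\dd t' .
\]
They satisfy $U_n(w)=u^n$ and $1\le U_n'\le K$, so they are invertible. For each level $s\in\R$ we obtain a function on $\Omega$,
\[
z_n(s)=G(s)-U_n^{-1}(s).
\]
In particular, $z_0(s)=G(u^0)-w$ for all $s$. We average over levels with the probability measure $\dd\nu=q^{-1}\phi'(s)\,\dd s$, and set
\[
m_n=\Big(\int_\R|\nabla z_n(s)|^2\,\dd\nu(s)\Big)^{1/2},\qquad\text{so that }\|m_0\|=R_0 .
\]

Lemma~\ref{lem:rec} below shows that $z_n(s)\in H^1_0(\Omega)$ and provides two relations for $n\ge1$. With $s'=U_{n-1}(U_n^{-1}(s))$, $r=\phi(u^{n-1})$ and $r'=\phi(s')$,
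\begin{equation}\label{eq:rec}
r'\,\nabla z_n(s)=r\,\tau^n+\int_{u^{n-1}}^{s'}\nabla z_{n-1}(\varsigma)\,\phi'(\varsigma)\,\dd\varsigma ,
\end{equation}
and, for some $\bar r\in[1,K]$ depending on $s$ and on the point,
\begin{equation}\label{eq:val}
|u^n-u-\bar r\,z_n(s)|\le\int_\R|z_{n-1}(\varsigma)|\,|\phi'(\varsigma)|\,\dd\varsigma .
\end{equation}

Since $\phi'\ge0$, the Cauchy--Schwarz inequality bounds the integral in \eqref{eq:rec} by $\sqrt{q|r-r'|}\,m_{n-1}$. Multiplying \eqref{eq:rec} by $\nabla z_n(s)/r$ therefore gives
\begin{equation}\label{eq:point}
\tau^n\cdot\nabla z_n(s)\ge\frac{|\nabla z_n(s)|^2-q^2m_{n-1}^2}{2K}+Q\big(|\nabla z_n(s)|,m_{n-1}\big),
\end{equation}
where
\begin{equation}\label{eq:Q}
Q(\xi,\eta)=\Big(\frac{r'}r-\frac1{2K}\Big)\xi^2-\frac{\sqrt{q|r-r'|}}{r}\,\xi\eta+\frac{q^2}{2K}\,\eta^2 .
\end{equation}
By \eqref{eq:orth}, the left-hand side of \eqref{eq:point} has integral zero over $\Omega$. Integrating also with respect to $\nu$, we obtain
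\begin{equation}\label{eq:energy}
\|m_n\|^2+2K\int_\Omega\int_\R Q\,\dd\nu\,\dd x\le q^2\|m_{n-1}\|^2 .
\end{equation}
Lemma~\ref{lem:Q} below shows that $Q\ge0$. Hence $\|m_n\|\le q^nR_0$. Moreover, \eqref{eq:rec} and \eqref{eq:val} give
\begin{equation}\label{eq:back}
|\tau^n|\le Km_n+qm_{n-1},\qquad |u^n-u|\le\int_\R\big(K|z_n|+q|z_{n-1}|\big)\,\dd\nu .
\end{equation}
The first bound proves \eqref{eq:flux}, and the second proves \eqref{eq:Lp} by Minkowski's inequality. By \eqref{eq:basic} and dominated convergence, $u^n\to u$ in $H^1_0(\Omega)$ as soon as $u^n\to u$ in $L^1(\Omega)$. This settles the case $K<2$.

Now let $K=2$. Then $\|m_n\|$ is nonincreasing, so the double integral in \eqref{eq:energy} tends to zero. Put $\gamma_n=\int(r'-1)\,\dd\nu$. The second part of Lemma~\ref{lem:Q} and the triangle inequality in $L^2(\nu)$ give
\begin{equation}\label{eq:defect}
\|m_n-m_{n-1}\|\to0,\qquad\int_\Omega\gamma_nm_{n-1}^2\,\dd x\to0 .
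\end{equation}
Choose $s_-<s_+$ with $\phi(s_-)=4/3$ and $\phi(s_+)=5/3$. If $U_n^{-1}(s_+)\ge U_{n-1}^{-1}(s_-)$, then $s'\ge s_-$ for all $s\ge s_+$, and so $\gamma_n\ge1/9$. Since $U_{n-1}^{-1}$ has slope at least $1/2$, it follows that
\[
\gamma_n<1/9\quad\Longrightarrow\quad z_n(s_+)-z_{n-1}(s_+)\ge(s_+-s_-)/2 .
\]
Fix $\varepsilon>0$ and $J\in\mathbb N$. By \eqref{eq:defect}, outside a set whose measure tends to zero as $n\to\infty$, the inequality $m_n>\varepsilon$ implies $m_{n+j-1}>\varepsilon/2$ and $\gamma_{n+j}<1/9$ for $1\le j\le J$. At such points
\[
z_{n+J}(s_+)-z_n(s_+)\ge J(s_+-s_-)/2 .
\]
The functions $z_n(s_+)$ are bounded in $H^1_0(\Omega)$, by \eqref{eq:rec} and \eqref{eq:flux}. Chebyshev's inequality thus gives $\limsup_n|\{m_n>\varepsilon\}|\le CJ^{-2}$. As $J$ is arbitrary, $m_n\to0$ in measure. Being bounded in $L^2(\Omega)$, it tends to zero in $L^1(\Omega)$. Finally, \eqref{eq:back} and the Poincar\'e inequality in $W^{1,1}_0(\Omega)$ show that $u^n\to u$ in $L^1(\Omega)$.
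\end{proof}

We now supply the two lemmas used above.

\begin{lemma}\label{lem:rec}
For each $n$ and $s$ we have $z_n(s)\in H^1_0(\Omega)$, and $\sup_s|\nabla z_n(s)|\in L^2(\Omega)$. For $n\ge1$, relations \eqref{eq:rec} and \eqref{eq:val} hold almost everywhere in $\Omega$, for all $s$.
\end{lemma}

\begin{proof}
First regard $w,u^0,\dots,u^n$ as independent real variables, and let $D$ denote the differential with respect to them. The functions $U_n(t)$ and $z_n(s)$ are $C^1$ in all their arguments. Differentiating $U_n(U_n^{-1}(s))=s$ gives
\begin{equation}\label{eq:inv}
(DU_n)(t)=U_n'(t)\,Dz_n(s)\qquad\text{at }t=U_n^{-1}(s).
\end{equation}
Differentiating the definition of $U_n$, and using $U_{n-1}(w)=u^{n-1}$, gives
\[
(DU_n)(t)=Du^n-\phi(u^{n-1})Dw+\int_w^t\phi'(U_{n-1}(t'))\,(DU_{n-1})(t')\,\dd t' .
\]
Insert \eqref{eq:inv} for $n$ and for $n-1$, and substitute $\varsigma=U_{n-1}(t')$. The result is
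\[
\phi(s')\,Dz_n(s)=Du^n-\phi(u^{n-1})Dw+\int_{u^{n-1}}^{s'}Dz_{n-1}(\varsigma)\,\phi'(\varsigma)\,\dd\varsigma .
\]
By induction, $Dz_n(s)$ is bounded uniformly in $s$ and in the variables. If $u^0=\dots=u^n=G^{-1}(w)$, then $U_0=\dots=U_n=G^{-1}$, so $z_n(s)=0$. In particular $z_n(s)$ vanishes at the origin. The chain rule in $H^1_0(\Omega)$ now gives the first assertions. It also gives \eqref{eq:rec}, because $\nabla u^n-\phi(u^{n-1})\nabla w=r\tau^n$.

For \eqref{eq:val}, subtract the identities
\[
u^n-s=\int_{U_n^{-1}(s)}^w\phi(U_{n-1}(t))\,\dd t,\qquad u-s=\int_{G(s)}^w\phi(G^{-1}(t))\,\dd t .
\]
The integral of $\phi(U_{n-1})$ from $U_n^{-1}(s)$ to $G(s)$ equals $\bar rz_n(s)$ with $\bar r\in[1,K]$. The remainder has modulus at most
\[
\int_\R|\phi(U_{n-1}(t))-\phi(G^{-1}(t))|\,\dd t\le\int_\R|z_{n-1}(\varsigma)|\,|\phi'(\varsigma)|\,\dd\varsigma .
\]
This is Fubini's theorem: $\varsigma$ lies between $U_{n-1}(t)$ and $G^{-1}(t)$ exactly when $t$ lies between $U_{n-1}^{-1}(\varsigma)$ and $G(\varsigma)$.
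\end{proof}

\begin{lemma}\label{lem:Q}
For $r,r'\in[1,K]$ the form \eqref{eq:Q} is nonnegative. If $K=2$, there is an absolute constant $c>0$ such that $Q(\xi,\eta)\ge c\big((\xi-\eta)^2+(r'-1)\eta^2\big)$.
\end{lemma}

\begin{proof}
Put $A=r'/r-1/(2K)\in[1/(2K),K]$ and $\beta=\sqrt{q|r-r'|}/(2rA)$. Completing the square,
\[
Q=A(\xi-\beta\eta)^2+\frac{q\,\Delta}{4AK^2r^2}\,\eta^2,\qquad\Delta=qr(2Kr'-r)-K^2|r-r'| .
\]
If $r\ge r'$, then
\[
\Delta=(K-r)\big(K^2-q(K-r)\big)+(2qKr+K^2)(r'-1)\ge0 .
\]
If $r<r'$, then $r(2Kr'-r)\ge2Kr'-1$ and $K(r'-r)\le qr'$, so $\Delta\ge q(Kr'-1)\ge q^2$. Hence $Q\ge0$.

For $K=2$ put $e=(2-r)+(r'-1)\in[0,2]$. The two cases give $\Delta\ge e/2$. The function $\beta$ is bounded, and it is smooth near $(r,r')=(2,1)$, where it equals $1$. Thus $|\beta-1|\le Ce$, and $(\xi-\eta)^2\le2(\xi-\beta\eta)^2+Ce\eta^2$. The second claim follows.
\end{proof}

\begin{remark}[Heterogeneous media and implicit time steps]\label{rem:ext}
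Let $A(x)$ be bounded, measurable, symmetric and uniformly positive definite, and let $0\le b\in L^\infty(\Omega)$. Suppose that $u\in H^1_0(\Omega)$ solves $bu-\nabla\cdot(\kappa(u)A\nabla u)=f$, and iterate by freezing $\kappa$. Then \eqref{eq:orth} becomes $(A\tau^n,\nabla v)+(b(u^n-u),v)=0$. Inequality \eqref{eq:point} holds in the inner product defined by $A(x)$, and \eqref{eq:val} gives
\[
(u^n-u)z_n(s)\ge\tfrac12\Big(z_n(s)^2-q^2\int z_{n-1}^2\,\dd\nu\Big).
\]
Hence $\int\big[\kappa_*(A\nabla z_n,\nabla z_n)+(bz_n,z_n)\big]\dd\nu$ contracts by $(K-1)^2$ in each step. In particular, the rate $K-1$ applies to every backward Euler step for the quasilinear heat equation, whatever the step size.
\end{remark}

\begin{remark}[Nonmonotone coefficients]
Lemma~\ref{lem:rec} needs only that $V=\kappa^*\int_\R|(1/\kappa)'|$ is finite. Normalise $\kappa^*=1$, take $\dd\nu=V^{-1}|\phi'|\,\dd s$, and put $\varrho=V(K+1)/(2\sqrt K)$. With $\xi=|\nabla z_n(s)|$ and $\eta=m_{n-1}$, \eqref{eq:rec} gives
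\[
\tau^n\cdot\nabla z_n(s)\ge\frac{\xi^2-V\xi\eta}{r}\ge\frac{\xi^2-\varrho^2\eta^2}{K+1},
\]
because $r(K+1-r)\ge K$. Thus $\|m_n\|\le\varrho^nR_0$, and the iteration converges for all data if $\varrho<1$.
\end{remark}

\subsection{Periodic orbits}
The constant $2$ in Theorem~\ref{thm:global} cannot be increased for any monotone coefficient. To show this we use domains with disconnected boundary, such as intervals, annuli and polyhedra with a cavity. On such a domain, let $\psi\in H^1(\Omega)\cap C(\overline\Omega)$ be the harmonic function equal to $1$ on one boundary component and to $0$ on the others.

\begin{theorem}\label{thm:cycle}
Let $\kappa$ be monotone with $K>2$, and let $\partial\Omega$ be disconnected. Then there exist $f\in C_c^\infty(\Omega)$, a bounded function $u^0\in H^1_0(\Omega)$ with $u^0\ne u$, and an integer $N\ge 2$ depending only on $K$, such that $T^Nu^0=u^0$.
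\end{theorem}

Seen at large amplitudes, $\phi$ becomes the step function $\chi$ with $\chi(s)=1$ for $s<0$ and $\chi(s)=K$ for $s>0$. For $\gamma\in\R^N$ with nonzero entries, consider the cyclic system
\begin{equation}\label{eq:step}
\dot y_n=\gamma_n\chi(y_{n-1}),\qquad n\in\mathbb Z/N\mathbb Z .
\end{equation}
Each component is strictly monotone, so it changes sign at most once, in a known direction. Between sign changes the velocity is constant. Hence exactly one Lipschitz solution passes through each point.

This solution is stable under approximation. Suppose that $\chi$ is replaced by functions with values in $[1,K]$ that converge to $\chi$ locally uniformly on $\R\setminus\{0\}$, and that the initial values converge. Any limit of the solutions has strictly monotone components, and so solves \eqref{eq:step}. By the Arzel\`a--Ascoli theorem the solutions converge locally uniformly. In particular, the flow of \eqref{eq:step} consists of homeomorphisms.

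Given $c\in\R^N$ with nonzero entries, we allow two kinds of \emph{moves}. A \emph{shift} follows \eqref{eq:step} with $\gamma=\one$ for a time of either sign. A \emph{drift} follows \eqref{eq:step} with $\gamma=-c$ for a positive time.

\begin{lemma}\label{lem:loop}
Let $K>2$. There exist $N$, a nonconstant vector $c\in\R^N$ with nonzero entries, a closed ball $B\subset\R^N$ centred at $0$, and a homeomorphism $H$ of $\R^N$ with $H(0)=0$, with the following property. A fixed finite sequence of moves, whose durations depend continuously on $\zeta\in B$, leads from $0$ to $H(\zeta)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Perform the moves of Lemma~\ref{lem:loop} with $\phi(\cdot/\varepsilon)$ in place of $\chi$, and call the endpoint $\widetilde H(\zeta)$. By the stability just noted, $\widetilde H\to H$ uniformly on $B$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that
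\begin{equation}\label{eq:brouwer}
\zeta\mapsto\zeta-H^{-1}(\widetilde H(\zeta))\quad\text{maps $B$ into its interior.}
\end{equation}
Run each of the $J$ moves on its own unit interval, at a speed proportional to a smooth bump function. The whole sequence then takes the form
\[
\dot y_n=(F_\zeta-c_ng_\zeta)\,\phi(y_{n-1}/\varepsilon),\qquad F_\zeta,g_\zeta\in C_c^\infty(0,J),\quad g_\zeta\ge0 .
\]
This system is Lipschitz, so \eqref{eq:brouwer} persists when $g_\zeta$ is replaced by $g_\zeta+\delta$ with $\delta>0$ small. Brouwer's theorem gives a $\zeta$ for which the trajectory starts and ends at $0$.

Take as new independent variable a multiple of the primitive of $g_\zeta+\delta$, and divide $y$ by $\varepsilon$. We obtain $F\in C_c^\infty(0,1)$, $\ell>0$ and $y_n\in C^1[0,1]$ with
\[
\kappa(y_{n-1})y_n'=F-\ell c_n,\qquad y_n(0)=y_n(1)=0,\qquad n\in\mathbb Z/N\mathbb Z .
\]
The functions $u^n=y_n(\psi)$ belong to $H^1_0(\Omega)$, and $\kappa(u^{n-1})\nabla u^n=(F(\psi)-\ell c_n)\nabla\psi$. Since $\psi$ is harmonic, $u^n=Tu^{n-1}$ for the load $f=-F'(\psi)|\nabla\psi|^2\in C_c^\infty(\Omega)$. The fluxes are not all equal, because $c$ is not constant. Hence $u^0$ is not a fixed point.
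\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
We construct a cone of states in which the drift can be cancelled on average. Inside this cone the state can be steered freely.

\emph{Step 1: coordinates.} Put $\Phi(s)=s\chi(s)$. Given a state $y$ and a reference number $\omega$, let $t_n-\omega$ be the duration of the shift that takes $y_n$ to zero. Then $y_n$ has the sign of $\omega-t_n$, and
\begin{equation}\label{eq:coord}
y_n=\Phi(\omega-t_{n-1})-\Phi(t_n-t_{n-1}).
\end{equation}
Conversely, for every $t\in\R^N$ this formula defines a shift trajectory, parametrised by $\omega$, whose $n$th component vanishes at $\omega=t_n$. Thus $t-\omega\one\mapsto y$ is a continuous piecewise linear bijection of $\R^N$, and so it is bi-Lipschitz.

A shift changes $\omega$ at will and leaves $t$ fixed. During a drift we keep $\omega$ fixed. The speed of $t$ is then bounded, and differentiating \eqref{eq:coord} with respect to the drift time $x$ gives
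\begin{equation}\label{eq:drift}
\frac{\dd}{\dd x}\Phi(t_n-t_{n-1})=\chi(\omega-t_{n-1})\,(c_n-\dot t_{n-1})
\end{equation}
almost everywhere. In particular,
\begin{equation}\label{eq:free}
\dot t_n=c_n\quad\text{whenever $\omega$ and $t_n$ lie on the same side of $t_{n-1}$.}
\end{equation}

\emph{Step 2: choice of $c$.} The function $\rho(\theta)=q(1-\theta)/(1+q\theta)$ decreases from $q$ to $0$ on $[0,1]$. Since $q>1$, we can fix $\theta_0>0$ with $\rho(\theta_0)>1$. This is the only place where $K>2$ is used. Put $\alpha=q\theta_0/(1+q\theta_0)$, choose an even $M\ge4$ with $\alpha^{-1/(M-1)}<\rho(\theta_0)$, and let $N=2M$.

Set $\theta_M=\theta_0$. Choose the other $\theta_n$ pairwise distinct and close to $\rho^{-1}(\alpha^{-1/(M-1)})$, so that $\rho(\theta_n)>1$ and
\[
\theta_0<\dots<\theta_{M-1},\qquad\theta_M<\dots<\theta_{N-1},\qquad
\prod_{n=1}^{M-1}\rho(\theta_n)=\prod_{n=M+1}^{N-1}\rho(\theta_n)=\frac1\alpha .
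\]
Define
\begin{equation}\label{eq:c}
c_0=1,\qquad c_{n+1}=\alpha c_n\ \text{ for }n=0,M,\qquad c_{n+1}=-\rho(\theta_n)c_n\ \text{ otherwise}.
\end{equation}
Then $c_M=-1$ and $c_N=c_0$. We record that:
\begin{itemize}
\item[(P)] consecutive entries of $c$ have opposite signs, except for $(c_0,c_1)=(1,\alpha)$ and $(c_M,c_{M+1})=(-1,-\alpha)$; moreover, $|c_n|>\alpha$ for $n\ne1,M+1$.
\end{itemize}

\emph{Step 3: mean velocities.} Let
\[
\cC=\{t\in\R^N:\ t_i>t_j\text{ whenever }\theta_i<\theta_j\}.
\]
This cone is open, convex, and invariant under adding multiples of $\one$. In $\cC$ we have $t_n>t_{n-1}$ for $n=0,M$, and $t_n<t_{n-1}$ otherwise. Remove from $\R$ the points $t_n$ and the segment between the two largest ones, $t_0$ and $t_M$. There remain $N$ open intervals, which we call \emph{gaps}. While $t\in\cC$ and $\omega$ lies in the $j$th gap, all signs in \eqref{eq:coord} are fixed, so $t$ drifts with a constant velocity $v^{(j)}$.

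For weights $\lambda_j$ with sum $1$, let $v=\sum_j\lambda_jv^{(j)}$, and let $\vartheta_n$ be the total weight of the gaps above $t_n$. Thus $\vartheta_0=\vartheta_M$. Exactly one choice of weights, $\lambda^*$, gives $\vartheta=\theta$, and these weights are positive.

For $n=0,M$, \eqref{eq:free} gives $\dot t_n=c_n$ when $\omega>t_n$. The weighted mean of $\chi(\omega-t_n)\dot t_n$ is then $v_n+q\vartheta_nc_n$. For the other $n$ we have $\dot t_n=c_n$ when $\omega<t_n$, and the mean is $Kv_n-q(1-\vartheta_n)c_n$. The mean of $\chi(\omega-t_n)$ is $1+q\vartheta_n$. Hence, by \eqref{eq:drift} and \eqref{eq:c},
\begin{equation}\label{eq:mean}
\text{mean of }\frac{\dd}{\dd x}\Phi(t_{n+1}-t_n)=q(c_{n+1}-c_n)(\vartheta_n-\theta_n)-k_nv_n ,
\end{equation}
where $k_0=k_M=1$ and $k_n=K$ otherwise. In $\cC$ the left-hand side equals $\chi(t_{n+1}-t_n)(v_{n+1}-v_n)$.

For $\lambda=\lambda^*$, equation \eqref{eq:mean} with $n=0$ gives $v_1=0$, and the remaining equations give $v=0$. Conversely, suppose that $v$ is a multiple of $\one$, so that the left-hand sides vanish. Since $c_{M+1}-c_M=-(c_1-c_0)$, adding the equations for $n=0$ and $n=M$ gives $v=0$. Then $\vartheta=\theta$. Counting dimensions, we conclude that $(\lambda,\beta)\mapsto v+\beta\one$ is an affine bijection onto $\R^N$ which sends $(\lambda^*,0)$ to $0$.

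\emph{Step 4: the loop.} Lemma~\ref{lem:enter} below provides moves from $y=0$ to a state with coordinates $t^-\in\cC$. The vector $(-c_{n+M})_n$ arises from $(\theta_{n+M})_n$ by the rule \eqref{eq:c}, so that lemma also applies with $-c$ in place of $c$. Reversing time, we obtain moves for $c$ from some state $(t^+,\omega^+)$ with $t^+\in\cC$ to $y=0$. Let $H(\zeta)$ be the result of applying these last moves to the state $(t^++\zeta,\omega^+)$. Then $H$ is a homeomorphism and $H(0)=0$.

It remains to join $t^-$ to $(t^++\zeta,\omega^+)$. A \emph{sweep} of length $\varepsilon$ shifts $\omega$ into each gap in turn and drifts in the $j$th gap for time $\varepsilon\lambda_j$. Fix a large $\ell$, and determine $\lambda$ by
\[
\ell v=t^++\zeta-t^-\quad\text{modulo }\one .
\]
By Step 3, these weights are positive and continuous in $\zeta$ for small $\zeta$. Divide the time $\ell$ into many equal sweeps. The coordinates then stay close to a segment in $\cC$, and end at $t^++\zeta$ modulo $\one$. A final shift produces the state $(t^++\zeta,\omega^+)$. For $\zeta$ in a small ball we may use the same values of $\omega$ in the sweeps as for $\zeta=0$, so all durations are continuous in $\zeta$.
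\end{proof}

\begin{lemma}\label{lem:enter}
With $c$ and $\cC$ as above, finitely many moves lead from $y=0$ to a state with $t\in\cC$.
\end{lemma}

\begin{proof}
Put $p_n=-\theta_n$, so that $p\in\cC\cap(-1,0)^N$. We bring $t_1,\dots,t_{N-1}$ to these values one at a time, while keeping the remaining components far away. Recalling that $t_N=t_0$, call $t$ \emph{$(m,R)$-prepared} if
\[
t_n=p_n\quad(1\le n\le m),\qquad \operatorname{sgn}(c_n)\,t_n\ge R\quad(m<n\le N).
\]
An $(N-1,1)$-prepared state lies in $\cC$.

By (P), $0$ and $c_n$ lie on the same side of $c_{n-1}$ for every $n$. Hence a drift of duration $x$ from $t=0$, $\omega=0$ gives $t=xc$. Adding a constant to $\omega$ and to all $t_n$ does not change $y$, so we may take $t_n=p_1+x(c_n-c_1)$. By (P), this state is $(1,R)$-prepared with $R$ as large as we wish. It therefore suffices to pass, for $1\le m\le N-2$ and large $R$, from an $(m,R)$-prepared state to an $(m+1,R/K-C)$-prepared state, with $C$ independent of $R$.

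\emph{The sweeps.} Let $\omega$ visit one fixed point of $(-1,0)$ in each gap of $p$ except the highest. In the highest gap use a \emph{top point}, lying above all values taken by the $t_n$ during the process. Such a point exists because speeds are bounded and the total time will be fixed in advance. Modify the weights $\lambda^*$ slightly, so that $\vartheta_n=\theta_n$ for $0\le n<m$ while
\[
\sigma:=q(c_{m+1}-c_m)(\vartheta_m-\theta_m)\quad\text{has the sign of }-c_{m+1}.
\]
For $m\ne M$, move a little weight from the gap just above $p_m$ to the gap just below it. For $m=M$, move a little weight from the gap just below $p_M$ to the additional point $\omega=0$.

Suppose for the moment that
\begin{equation}\label{eq:top}
t_0>\max\{1,t_{N-1}\}
\end{equation}
throughout, and that the sweeps are short. By \eqref{eq:free} and \eqref{eq:drift}, $\dot t_1=c_1$ except at the top point, where $\dot t_0=c_0$ and $\dot t_1=Kc_1-qc_0$. The top point has weight $\theta_0$, so $t_1$ has mean velocity $(1+q\theta_0)c_1-q\theta_0c_0=0$.

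While $t_1,\dots,t_m$ stay near $p_1,\dots,p_m$, equation \eqref{eq:drift} shows successively that their velocities, and the derivative of $\Phi(t_{m+1}-t_m)$, depend only on the point $\omega$ being visited. The derivation of \eqref{eq:mean} applies for $1\le n\le m$. Thus a sweep of length $\varepsilon$ returns $t_1,\dots,t_m$ to $p_1,\dots,p_m$ and changes $\Phi(t_{m+1}-t_m)$ by $\varepsilon\sigma$. In view of the sign of $\sigma$, we can choose a small $\varepsilon\le1$ for which a whole number of sweeps ends with $t_{m+1}=p_{m+1}$. The total time does not depend on $\varepsilon$.

\emph{The far components.} It remains to check that $t_{m+2},\dots,t_N$ stay far away, and that \eqref{eq:top} persists. For $m+2\le n\le N$ put $Y_n=\Phi(t_n-t_{n-1})-\Phi(-t_{n-1})$. This number has the sign of $t_n$, and $|t_n|\le|Y_n|\le K|t_n|$. By \eqref{eq:drift},
\[
\dot Y_n=\chi(\omega-t_{n-1})\,c_n-\big(\chi(\omega-t_{n-1})-\chi(-t_{n-1})\big)\dot t_{n-1}.
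\]
Consider the initial period during which $\operatorname{sgn}(c_j)t_j>1$ for all $m<j\le N$. In this period \eqref{eq:top} holds, since $c_{N-1}<0<c_N$. The last term in $\dot Y_n$ vanishes unless $\omega$ is the top point and $t_{n-1}>1$. In that case $c_{n-1}>0$ and $2\le n-1\le N-1$, so $c_n<0$ by (P). Also $t_{n-2}<1$, because either $n-2=m$, or $n-2>m$ and $c_{n-2}<0$. Hence $\dot t_{n-1}=c_{n-1}$ by \eqref{eq:free}, and $\dot Y_n=Kc_n-qc_{n-1}<0$.

In all cases, then, $\dot Y_n$ has the sign of $c_n$. Therefore $\operatorname{sgn}(c_n)t_n\ge R/K$ for $m+2\le n\le N$ during the initial period, and this period ends when $|t_{m+1}|=1$. At that moment $\Phi(t_{m+1}-t_m)$ is within a fixed distance of its final value. The remaining time is thus bounded independently of $R$, and each component moves by at most a constant $C$ afterwards. For large $R$ this preserves \eqref{eq:top}, and the final state is $(m+1,R/K-C)$-prepared.
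\end{proof}

\subsection{The asymptotic rate}
In this subsection $\kappa$ need not be monotone. Let $d\le3$ and $\nabla u\in L^3(\Omega)^d$, and put
\[
K_u=\operatorname{ess\,sup}\kappa(u)/\operatorname{ess\,inf}\kappa(u)\le K .
\]
The linearisation $\cL$ of $T$ at $u$ is defined on $H^1_0(\Omega)$ by
\begin{equation}\label{eq:L}
a(u;\cL\delta,v)=-(\kappa'(u)\delta\,\nabla u,\nabla v)\qquad\forall v\in H^1_0(\Omega).
\end{equation}
Multiplication by a function in $L^3(\Omega)$ is compact from $H^1_0(\Omega)$ to $L^2(\Omega)$, as one sees by approximating it with bounded functions. Hence $\cL$ is compact.

\begin{theorem}\label{thm:local}
Every nonzero eigenvalue $\lambda\in\mathbb C$ of $\cL$ satisfies $|\operatorname{Im}(1/\lambda)|\log K_u\ge\pi$. In particular, the spectral radius of $\cL$ is at most $\pi^{-1}\log K_u$.

Conversely, let $\partial\Omega$ be disconnected. For any given $\kappa$, each $\lambda_0$ with $\operatorname{Im}(1/\lambda_0)\log K=\pi$ is a limit of eigenvalues belonging to solutions $u\in C_c^\infty(\Omega)$ of \eqref{eq:pde} with suitable loads.
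\end{theorem}

\begin{proof}
Write $g=\kappa(u)$ and $\mu=1/\lambda$. Multiplication by $g^\mu$ is an isomorphism of the complex space $H^1_0(\Omega)$. For $z=g^\mu\delta$ we have $g^{1-\mu}\nabla z=g\nabla\delta+\mu\delta\nabla g$. Thus $\cL\delta=\lambda\delta$ is equivalent to
\begin{equation}\label{eq:eig}
\nabla\cdot(g^{1-\mu}\nabla z)=0,\qquad z\in H^1_0(\Omega).
\end{equation}
Testing with $\bar z$ gives $\int_\Omega g^{1-\mu}|\nabla z|^2=0$. The argument of $g^{1-\mu}$ ranges over an interval of length $|\operatorname{Im}\mu|\log K_u$. If this length is less than $\pi$, the values of $g^{1-\mu}$ lie in an open half-plane, and $z=0$.

For the converse take $u=y(\psi)$ with $y\in C_c^\infty(0,1)$, and $f=-\Delta G(u)$. If
\[
\int_0^1\kappa(y(x))^{\mu-1}\,\dd x=0,
\]
then $z=\int_0^\psi\kappa(y(x))^{\mu-1}\dd x$ is a nonzero solution of \eqref{eq:eig}. Given $\theta\in(0,1)$, choose a sequence of such $y$ with $\kappa(y)\to\kappa^*$ on $(0,\theta)$ and $\kappa(y)\to\kappa_*$ on $(\theta,1)$. The displayed integrals are entire functions of $\mu$, and converge locally uniformly to $\kappa_*^{\mu-1}(\theta K^{\mu-1}+1-\theta)$. At $\mu=1/\lambda_0$ the number $K^{\mu-1}$ is real and negative, so the limit vanishes there for a suitable $\theta$. Hurwitz's theorem concludes the proof.
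\end{proof}

Thus the solution is linearly stable whenever $K<e^\pi$, and can be unstable for every $\kappa$ with $K>e^\pi$. The real parts of the numbers $\lambda_0$ reach $(2\pi)^{-1}\log K$. For $K>e^{2\pi}$, therefore, some solutions are linearly unstable for the relaxed iteration $u^{n+1}=(1-\beta)u^n+\beta Tu^n$ for \emph{every} $\beta>0$.

\section{Iteration method}\label{sec:it}

We return to the VEM iteration \eqref{eq:Th}. Let $\{u_h\}$ be discrete solutions, and assume that
\begin{equation}\label{eq:H}
\nabla u\in L^3(\Omega)^d,\qquad h_{\min}^{-d/6}\,\|\nabla(u-u_h)\|\to0\quad\text{as }h\to0 .
\end{equation}
On quasi-uniform meshes, the second condition follows from first order convergence in $H^1$.

\begin{theorem}\label{thm:vem}
Assume \eqref{eq:H} and let $\pi^{-1}\log K_u<\varrho<1$. There are $h_0,\varepsilon_0,C>0$ such that, for $h\le h_0$ and $\|\nabla(u_h^0-u_h)\|\le\varepsilon_0$,
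\begin{equation}\label{eq:vemrate}
\|\nabla(u_h^n-u_h)\|\le C\varrho^n\|\nabla(u_h^0-u_h)\|,\qquad n\ge0 .
\end{equation}
If $\kappa$ is monotone and $K\le2$, then $h_0$ and $C$ can be chosen so that \eqref{eq:vemrate} holds for every $u_h^0\in V_h$. In that case $\varrho=1/4$ is admissible, and the discrete solution is unique for $h\le h_0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local} there is an integer $J$ with $\|\cL^J\|<\varrho^J$. We claim that, for small $h_0$ and $\varepsilon_0$,
\begin{equation}\label{eq:J}
\|\nabla(T_h^Jv-u_h)\|\le\varrho^J\|\nabla(v-u_h)\|\qquad\text{if }h\le h_0,\ v\in V_h,\ \|\nabla(v-u_h)\|\le\varepsilon_0 .
\end{equation}
Otherwise \eqref{eq:J} fails along a sequence $h\to0$ for $v=u_h+\varepsilon_h\delta_h$, where $\varepsilon_h\to0$, $\|\nabla\delta_h\|=1$ and $\delta_h\rightharpoonup\delta$ in $H^1_0(\Omega)$. Applying Lemma~\ref{lem:lin} below $J$ times gives $\|\nabla\cL^J\delta\|\ge\varrho^J$ with $\|\nabla\delta\|\le1$, a contradiction. Iterating \eqref{eq:J}, and using the bound \eqref{eq:lip} of the same lemma for the intermediate steps, we obtain \eqref{eq:vemrate}.

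Now let $\kappa$ be monotone and $K\le2$. We claim that there is an $n_0$ such that, for small $h$, every orbit comes within distance $\varepsilon_0$ of $u_h$ in at most $n_0$ steps. Otherwise there are orbits, along a sequence $h\to0$, that avoid this ball for a number of steps tending to infinity. Their first iterates $u_h^1$ are bounded in $H^1_0(\Omega)$, so a subsequence converges in $L^2(\Omega)$ to some $v\in H^1_0(\Omega)$. Lemma~\ref{lem:lim} below, with $\ell_h=(P_{k-1}f,\cdot)$, gives $u_h^{n+1}\to T^nv$ in $H^1_0(\Omega)$ for each $n\ge1$. Hence $\|\nabla(T^nv-u)\|\ge\varepsilon_0$ for all $n\ge1$, which contradicts Theorem~\ref{thm:global}.

Using \eqref{eq:lip} for the first steps extends \eqref{eq:vemrate} to all $u_h^0$, with a larger $C$. Taking for $u_h^0$ another discrete solution proves uniqueness. Finally, $\pi^{-1}\log2<1/4$.
\end{proof}

It remains to prove the two lemmas. In both, $h\to0$ along an arbitrary sequence.

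\begin{lemma}\label{lem:lim}
Let $z_h\to z$ in $L^2(\Omega)$. Let $\ell_h\in V_h'$ be uniformly bounded, and let $\ell\in H^{-1}(\Omega)$ satisfy $\ell_h(v_h)\to\ell(v)$ whenever $v_h\in V_h$ and $v_h\rightharpoonup v$ in $H^1_0(\Omega)$ along a subsequence. Then the solutions $x_h\in V_h$ of $a_h(z_h;x_h,\cdot)=\ell_h$ converge in $H^1_0(\Omega)$ to the solution $x$ of $a(z;x,\cdot)=\ell$.
\end{lemma}

\begin{proof}
Choose $x_I\in V_h$ with $x_I\to x$. The functions $e_h=x_h-x_I$ are bounded in $H^1_0(\Omega)$; consider any subsequence with $e_h\rightharpoonup e$. In $L^2(\Omega)^d$ we have $\kappa(P_kz_h)\Pi\nabla x_I\to\kappa(z)\nabla x$ and $\Pi\nabla e_h\rightharpoonup\nabla e$. By Assumption~\ref{ass:s},
\[
\sum_Es^E(x_I,x_I)\le C\|\nabla x_I-P_0\nabla x\|^2\to0 .
\]
Hence $a_h(z_h;e_h,e_h)=\ell_h(e_h)-a_h(z_h;x_I,e_h)\to\ell(e)-a(z;x,e)=0$. Coercivity gives $e_h\to0$.
\end{proof}

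\begin{lemma}\label{lem:lin}
Assume \eqref{eq:H}. For small $h$, with $C$ independent of $h$,
\begin{equation}\label{eq:lip}
\|\nabla(T_hv-u_h)\|\le C\|\nabla(v-u_h)\|\qquad\forall v\in V_h .
\end{equation}
If $0<\varepsilon_h\to0$, $\delta_h\in V_h$ and $\delta_h\rightharpoonup\delta$ in $H^1_0(\Omega)$, then $\varepsilon_h^{-1}\big(T_h(u_h+\varepsilon_h\delta_h)-u_h\big)\to\cL\delta$ in $H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Let $\sigma_h$ be the piecewise constant function with $\sigma_h|_E=|E|^{-1/2}s^E(u_h,u_h)^{1/2}$. The inverse estimate, Assumption~\ref{ass:s} and H\"older's inequality give
\begin{align*}
\|\Pi\nabla u_h-\nabla u\|_{L^3}+\|\sigma_h\|_{L^3}\le{}&Ch_{\min}^{-d/6}\|\nabla(u-u_h)\|\\
&+\|\Pi\nabla u-\nabla u\|_{L^3}+C\|P_0\nabla u-\nabla u\|_{L^3}.
\end{align*}
The right-hand side tends to zero by \eqref{eq:H}.

For any $\varepsilon_h>0$ put $z_h=u_h+\varepsilon_h\delta_h$ and $x_h=\varepsilon_h^{-1}(T_hz_h-u_h)$. Then $a_h(z_h;x_h,\cdot)=\ell_h$, where
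\[
\ell_h(v)=\frac{a_h(u_h;u_h,v)-a_h(z_h;u_h,v)}{\varepsilon_h}=-(g_h\Pi\nabla u_h,\Pi\nabla v)+S_h(v).
\]
Here $S_h$ collects the stabilisation terms, and
\[
g_h=P_k\delta_h\int_0^1\kappa'\big(P_k(u_h+t\varepsilon_h\delta_h)\big)\,\dd t,\qquad
|S_h(v)|\le CL\|P_0\delta_h\|_{L^6}\|\sigma_h\|_{L^3}\|\nabla v\| .
\]
Since $\|g_h\|_{L^6}\le C\|\nabla\delta_h\|$, we have $|\ell_h(v)|\le C\|\nabla\delta_h\|\,\|\nabla v\|$. With $\varepsilon_h=1$ this proves \eqref{eq:lip}.

Now let $\varepsilon_h\to0$ and $\delta_h\rightharpoonup\delta$. Then $P_k\delta_h\to\delta$ in $L^2(\Omega)$, while the integral in $g_h$ is bounded and converges in measure to $\kappa'(u)$. So $g_h\to\kappa'(u)\delta$ in $L^2(\Omega)$, and $g_h$ is bounded in $L^6(\Omega)$. Approximating $\nabla u$ in $L^3$ by bounded fields, we deduce that $g_h\Pi\nabla u_h\to\kappa'(u)\delta\nabla u$ in $L^2(\Omega)^d$. Also $S_h\to0$ in norm. Lemma~\ref{lem:lim} and \eqref{eq:L} complete the proof.
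\end{proof}

We combine Theorem~\ref{thm:vem} with the a priori estimate in \cite[Section 3]{CCDG}, whose proof does not involve the iteration. That estimate assumes that $\Omega$ is convex, that $\kappa$ has a bounded second derivative, and that
\begin{equation}\label{eq:reg}
u\in H^s(\Omega)\cap W^{1,\infty}(\Omega),\qquad f\in H^{s-1}(\Omega),\qquad\kappa(u)\in W^{s-1,\infty}(\Omega)
\end{equation}
for some $s\ge2$. It states that, for small $h$, discrete solutions satisfy $\|u-u_h\|+h\|\nabla(u-u_h)\|\le Ch^r$, where $r=\min\{s,k+1\}$.

\begin{corollary}
Under these assumptions, let the meshes be quasi-uniform and let $\kappa$ be monotone with $K\le2$. Then, for small $h$, every $u_h^0\in V_h$ and every $n\ge1$,
\[
\|u-u_h^n\|+h\|\nabla(u-u_h^n)\|\le C\,(h^r+4^{-n}),
\]
with $C$ independent of $h$, $n$ and $u_h^0$. Thus $O(|\log h|)$ linear solves give the optimal order.
\end{corollary}

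\begin{proof}
The cited estimate implies \eqref{eq:H}, since $d/6<1$. Apply Theorem~\ref{thm:vem} starting from $u_h^1$, which satisfies $\|\nabla u_h^1\|\le C\|f\|$.
\end{proof}

\begin{remark}
For $K>2$, mesh-independent global convergence fails in general. Take a polygon or polyhedron with a cavity, $f$ and $u^0$ from Theorem~\ref{thm:cycle}, and $u_h^0\to u^0$ in $L^2(\Omega)$. By Lemma~\ref{lem:lim}, $u_h^n\to u^n$ in $H^1_0(\Omega)$ for each $n\ge1$. The periodic orbit stays at a positive distance from $u$. Hence the number of steps needed to reach a fixed small error tends to infinity as $h\to0$.
\end{remark}

\section{Examples}\label{sec:ex}

\textbf{A steep coefficient.} Let $\kappa(s)=5+\tanh(s/\varepsilon)$, so that $K=3/2$ and $L=1/\varepsilon$. For a fixed nonzero load, the classical smallness condition fails as $\varepsilon\to0$. Theorem~\ref{thm:global} nevertheless bounds the flux error by $\tfrac52\,2^{-n}R_0$, for all $\varepsilon$, $f$ and $\Omega$.

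\textbf{The test problem of~\cite{CCDG}.} There $\kappa(u)=(1+u)^{-2}$, and the solution takes values in $[0,1/16]$. Hence $K_u=(17/16)^2$, and Theorem~\ref{thm:local} bounds the spectral radius by $\pi^{-1}\log K_u\approx0.0386$. The seventh power of this number is about $1.3\cdot10^{-10}$. This is consistent with the six or seven iterations reported in~\cite{CCDG}, on all meshes, for the tolerance $10^{-10}$.

\textbf{A discrete orbit of period two.} Divide the unit square into four triangles by its diagonals, and take $k=1$. The VEM is then the linear finite element method, and $V_h$ is spanned by one hat function $\varphi$, with $|\nabla\varphi|^2=4$, $\int\varphi=1/3$ and $\int\varphi^2=1/6$. Let $f=60$. Let $\kappa$ be smooth, positive, constant outside a bounded interval, and equal to $1+s^2$ on $[0,3]$. Then
\[
T_h(\xi\varphi)=\frac{30}{6+\xi^2}\,\varphi\qquad\text{for }0\le\xi\le3 .
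\]
So $T_h$ exchanges $2\varphi$ and $3\varphi$, and the conclusion of \cite[Theorem 4.1]{CCDG} cannot hold without further hypotheses.

\section{Conclusions}\label{sec:conc}

For a monotone diffusion coefficient, the fixed point iteration converges for all domains, loads and initial guesses exactly when the contrast is at most $2$. For contrasts between $2$ and $e^\pi$, regular solutions remain linearly stable but periodic orbits can coexist with them. Beyond $e^\pi$ the solution itself can be unstable. The convergence results carry over to virtual elements of any order on fine meshes.

Three questions are left open. Our sharpness examples use a disconnected boundary, and we have not determined the threshold on a fixed convex domain with $d\ge2$. The constants $h_0$ and $C$ in Theorem~\ref{thm:vem} come from a compactness argument, so they depend on the data and are not explicit. Finally, the analysis covers coefficients of the form $\kappa(u)A(x)$, but not a general dependence on $(x,u)$.

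\end{document}
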